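\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sub}[2]{\medskip\noindent #1\ \emph{#2.}\ }

\title{On inverse scattering at one energy for a classical relativistic
particle in a short range electromagnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} We study the Newton--Einstein equation
\[
\dot p=-\nabla V(x)+\frac1cB(x)\dot x,\qquad
p=\frac{\dot x}{\sqrt{1-|\dot x|^2/c^2}},\qquad x\in\R^d,\ d\ge3,
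\]
for a short range static field with $V\in C^2$ and $B\in C^1$. We prove that
the outgoing velocities at a single energy
$E>c^2+\sup\big(V+(x\cdot\nabla V)_++|B(x)x|\big)$ determine $(V,B)$ among all
short range fields. No compact support or symmetry is assumed, and the threshold
is optimal for repulsive potentials. At an arbitrary energy $E>c^2$ the same data
determine the field outside some ball. The proofs also apply to the
nonrelativistic equation, and they settle Novikov's fixed energy conjecture in
dimensions $d\ge3$. The case $d=2$ of the conjecture is left open.

\section{Introduction}

\sub{1.1}{The equation of motion}
A relativistic particle of unit mass and charge in a static field $(V,B)$ obeys
\begin{equation}\label{eq}
\dot p=-\nabla V(x)+\frac1cB(x)\dot x,\qquad
p=\frac{\dot x}{\sqrt{1-|\dot x|^2/c^2}}.
\end{equation}
Here $V\in C^2(\R^d,\R)$, and $B=(B_{ik})$ is a real antisymmetric matrix of
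class $C^1$ with $\pa_iB_{kl}+\pa_kB_{li}+\pa_lB_{ik}=0$. We call the field
\emph{short range} if, for some $\alpha>1$ and $\beta>0$,
\begin{equation}\label{sr}
|\pa^jV(x)|\le\beta(1+|x|)^{-\alpha-|j|}\ \ (|j|\le2),\qquad
|\pa^jB(x)|\le\beta(1+|x|)^{-\alpha-1-|j|}\ \ (|j|\le1).
\end{equation}
These are the weakened assumptions (4.11) of [Jo1]. The energy
$E=c^2\sqrt{1+|p|^2/c^2}+V(x)$ is conserved.

\sub{1.2}{Scattering data at fixed energy}
Given $0<|v_-|<c$ and $x_-\in\R^d$, exactly one solution of \eqref{eq} satisfies
\begin{equation}\label{in}
x(t)=v_-t+x_-+o(1),\qquad \dot x(t)=v_-+o(1),\qquad t\to-\infty
\end{equation}
(see [Y], [Jo1]). When this solution also satisfies
\begin{equation}\label{out}
x(t)=v_+t+x_++o(1),\qquad \dot x(t)=v_++o(1),\qquad t\to+\infty,
\end{equation}
one writes $v_+=a(v_-,x_-)$ and $x_+=b(v_-,x_-)$. For $E>c^2$, let $a_E$ be the
restriction of $a$ to
\[
\mathcal M_E=\big\{(v_-,x_-):\ |v_-|=c\sqrt{1-c^4/E^2},\ v_-\cdot x_-=0\big\}.
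\]
The main theorem of [Jo1] computes the limit of the normalized deflection
$a-v_-$ as $E\to\infty$, and it follows that this limit determines $(V,B)$. We
show that for $d\ge3$ one function $a_E$ is enough.

\sub{1.3}{A convexity condition}
Consider the following condition at a point $x$:
\begin{equation}\label{conv}
E-V>c^2,\qquad
(E-V)^2-c^4-(E-V)\,x\cdot\nabla V>\sqrt{(E-V)^2-c^4}\;|B(x)x|.
\end{equation}
For $x\ne0$ it says that the trajectories of energy $E$ tangent at $x$ to the
sphere of radius $|x|$ bend away from the ball. Whatever $E>c^2$ is,
\eqref{conv} holds for large $|x|$. Since $(E-V)^2-c^4>(E-V)(E-V-c^2)$ when
$E-V>c^2$, it holds for all $x$ as soon as
\begin{equation}\label{E0}
E>E_0(V,B):=c^2+\sup_{x\in\R^d}\big(V(x)+\max(x\cdot\nabla V(x),0)+|B(x)x|\big).
\end{equation}

\sub{1.4}{Main results of the work}
Let $(V_1,B_1)$ and $(V_2,B_2)$ be short range fields. Their scattering data
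carry the same indices.

\begin{theorem}\label{T1}
Let $d\ge3$, and let $(V_1,B_1)$ satisfy \eqref{conv} at every point, for
instance let $E>E_0(V_1,B_1)$. Then $a_{E,1}$ is defined on all of
$\mathcal M_E$. If $a_{E,2}=a_{E,1}$ on $\mathcal M_E$, then $V_2=V_1$ and
$B_2=B_1$.
\end{theorem}

No condition relates $E$ to the size of the second field. Taking
$(V_1,B_1)=0$, we find that a field which deflects no particle of some energy
$E>c^2$ is zero. Theorem \ref{T1} will be deduced from the next result, which
holds at every energy.

\begin{theorem}\label{T2}
Let $d\ge3$ and $E>c^2$.

{\rm(i)} If $a_{E,1}=a_{E,2}$ for all sufficiently large $|x_-|$, then the two
fields coincide outside some ball.

{\rm(ii)} Let $r_*\ge0$, and let $(V_1,B_1)$ satisfy \eqref{conv} for $|x|>r_*$.
Suppose that $a_2=a_1$ and $b_2-b_1\in\R a_1$ at each
$(v_-,x_-)\in\mathcal M_E$ whose trajectory in the first field stays in
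$\{|x|>r_*\}$. Then the two fields coincide for $|x|\ge r_*$.
\end{theorem}

\begin{theorem}\label{T3}
Theorems \ref{T1} and \ref{T2} hold for the nonrelativistic equation
$\ddot x=-\nabla V(x)+B(x)\dot x$ at an energy $E=\frac12|\dot x|^2+V>0$, with
$|v_-|=\sqrt{2E}$ and with \eqref{conv} replaced by
\[
E>V,\qquad 2(E-V)-x\cdot\nabla V>\sqrt{2(E-V)}\;|B(x)x|.
\]
This condition holds everywhere once $E$ exceeds a constant depending only on
$d$ and $\beta$.
\end{theorem}

\begin{remark}
If $B=0$ and $x\cdot\nabla V\le0$, then $E_0=c^2+\sup V$, and this threshold is
optimal. Indeed, for $c^2<E<E_0$ the particles never enter the nonempty open set
$\{V>E-c^2\}$, so $V$ can be increased there without changing the data.
\end{remark}

\begin{remark}
Theorem \ref{T2}(i) is false for $d=2$. Identify $\R^2$ with $\mathbb C$, take
$B=0$, and choose $V$ so that $(E-V)^2-c^4=(E^2-c^4)|1-z^{-2}|^2$ for large
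$|z|$. Then \eqref{sr} holds with $\alpha=2$. By Maupertuis' principle, the
distant trajectories are the preimages of straight lines under
$z\mapsto z+1/z$, so they are not deflected. We do not know whether Theorem
\ref{T1} is true for $d=2$. We also note that our proofs are by contradiction,
and give neither a stability estimate nor a reconstruction procedure.
\end{remark}

\sub{1.5}{Historical remarks}
High energy inverse scattering for the Newton equation goes back to Novikov
[No]. Jollivet treated equation \eqref{eq} in [Jo1], and long range fields in
[Jo4]. At one large energy, uniqueness was proved for fields supported in a fixed
bounded domain, in [No] for the nonrelativistic equation with $B=0$ and in [Jo2]
in general. These proofs use the boundary problem of Gerver and Nadirashvili
[GN]; see also [DPSU] and [M]. In [Jo3] the result was extended to fields with
$B=0$ and $V$ radial outside a fixed ball. The question for general short range
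fields is Conjecture B of [No] when $B=0$, and it is recorded as open in [Jo3].
Theorems \ref{T1} and \ref{T3} answer it for $d\ge3$. The boundary methods just
mentioned require the absence of conjugate points. This cannot be expected on the
whole space, however large the energy is (compare [GMT]).

The works closest to ours in method use convexity instead. Uhlmann and Vasy [UV]
inverted the local geodesic X-ray transform for $d\ge3$. Stefanov, Uhlmann and
Vasy [SUV] deduced rigidity in a conformal class under a convex foliation
condition, and Zhou [Z] included a magnetic field. These results concern smooth
coefficients on compact manifolds. Nicoleau [Ni] recently applied [SUV] to smooth
compactly supported potentials under a virial condition. Near infinity, Vasy and
Zachos [VZ] proved injectivity of the linear X-ray transform on smooth
asymptotically conic spaces, for functions with exponential-type decay.

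From these papers we take layer stripping and the use of an exponential weight
on a parabolic scale, the latter in the semiclassical form of [Va]. The reduction
to a ray transform is a variant of the pseudo-linearization of [SU]. Two further
difficulties arise here. The fields decay slowly, which is dealt with in Section
4. The flow is only $C^1$, so the pseudodifferential calculus does not apply to
it; Lemmas \ref{upper} and \ref{compare} replace that calculus.

\sub{1.6}{Structure of the paper}
In Section 2 we show that equal data force a ray transform of the difference of
the fields to be small. Section 3 states the facts we need about ray transforms.
In Section 4 we prove that the difference decays faster than any power of $|x|$.
Section 5 contains the proofs of Theorems \ref{T1}--\ref{T3}, and Section 6
those of the lemmas of Section 3. Throughout, $d\ge3$, both fields satisfy
\eqref{sr} with the same $\alpha$, and
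$\langle v\rangle=(1+|v|^2)^{1/2}$.

\section{Comparison of two trajectories}

\sub{2.1}{A change of time}
Put $\rho=c^{-1}\sqrt{E^2-c^4}$. Along a solution of \eqref{eq} of energy $E$,
define $s$ by $ds/dt=\rho c^2/(E-V)$, and write a prime for $d/ds$. Then
$x'=p/\rho$ and
\begin{equation}\label{N}
x''=\nabla W(x)+\Omega(x)x',\qquad |x'|=\nu(x):=\sqrt{1+2W(x)},
\end{equation}
where $W=(V^2-2EV)/(2\rho^2c^2)$ and $\Omega=B/(\rho c)$. The nonrelativistic
equation takes the same form with $s=\sqrt{2E}\,t$, $W=-V/(2E)$ and
$\Omega=B/\sqrt{2E}$. In both cases $(W,\Omega)$ is short range, and the oriented
asymptotes of the solutions are unchanged. A \emph{trajectory} will be a solution
of \eqref{N}.

The convexity condition becomes $\nu>0$,
$\nu^2+x\cdot\nabla W>\nu|\Omega x|$. We have
$\frac12(|x|^2)''=\nu^2+x\cdot\nabla W-\Omega x\cdot x'$, and this tends to $1$
at infinity. So on any closed set where the condition holds,
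\begin{equation}\label{vir}
(|x|^2)''\ge c_0>0 .
\end{equation}
Suppose the condition holds for $|x|\ge|x(0)|$, and $x(0)\cdot x'(0)\ge0$. Then
$|x(s)|$ increases for $s>0$ and is at least $s\sqrt{c_0/2}$. By \eqref{sr} the
trajectory has an outgoing asymptote. The same is true in the past. If the
condition holds everywhere, every trajectory has both asymptotes.

Let $\omega\ne0$. The solution $\omega s+y+u(s)$ of the first equation in
\eqref{N} with $u,u'\to0$ at $-\infty$ is found by integrating the equation twice
from $-\infty$. On a half-line $s\le-T$ this gives a contraction for the norm
$\sup(|u|+|s||u'|)$, which is $C^1$ in $(u,\omega,y)$. So the solution is unique
and depends on $(\omega,y)$ in a $C^1$ way. The same holds at $+\infty$.

Now let $|\omega|=1$ and $|\omega s+y|\ge\lambda(r+|s|)$ for all $s$, with
$\lambda>0$ fixed and $r$ large. Near this line the force is
$O((r+|s|)^{-1-\alpha})$. By a continuity argument, a trajectory that is tangent
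to the line at $s=0$, or asymptotic to it at one end, satisfies
\begin{equation}\label{far}
|x'(s)-\omega|\le Cr^{-\alpha},\qquad
|x(s)-\omega s-y|\le Cr^{-\alpha}(r+|s|).
\end{equation}
We call such a trajectory \emph{$r$-distant}. Its asymptotes are lines of the
same kind, with $\lambda/2$ in place of $\lambda$.

\sub{2.2}{The difference of the fields}
Set
\[
h=(h^0,h^1)=(\nabla W_2-\nabla W_1,\ \Omega_2-\Omega_1),\qquad
h(x,\theta)=h^0(x)+h^1(x)\theta .
\]
The same notation is used for any pair formed by a vector field and an
antisymmetric matrix field. For a trajectory $x_1$ of the first field with an
incoming asymptote, let $x_2$ be the trajectory of the second field with
$x_2-x_1\to0$ at $-\infty$. Put $u=x_2-x_1$, $H(s)=h(x_1(s),x_1'(s))$ and
\[
Q(s)=\int_{-\infty}^sH\quad(s<0),\qquad Q(s)=-\int_s^{\infty}H\quad(s>0).
\]
Subtracting the two equations gives
\begin{equation}\label{diff}
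u''=H+\big[\nabla W_2(x_2)-\nabla W_2(x_1)\big]
+\big[\Omega_2(x_2)-\Omega_2(x_1)\big]x_1'+\Omega_2(x_2)u'.
\end{equation}

\begin{lemma}\label{Lfar}
Let $x_1$ be $r$-distant, with $r$ large, and let $x_2$ have the same outgoing
direction as $x_1$. Then
\[
\sup|u|\le C\int|Q|\,ds\le C'r^{1-\alpha},\qquad
\Big|\int H\,ds\Big|\le Cr^{-1-\alpha}\int|Q|\,ds .
\]
\end{lemma}

\begin{proof}
Both trajectories satisfy \eqref{far} for their common incoming asymptote. Since
$u'(\pm\infty)=0$ and $\alpha>1$, the number $U=\int|u'|$ is finite, and
$\sup|u|\le U$. By \eqref{diff}, $u''=H+R$ with
\[
|R|\le C(r+|s|)^{-2-\alpha}|u|+C(r+|s|)^{-1-\alpha}|u'|.
\]
Hence $\int|R|\le Cr^{-1-\alpha}U$ and $\int|s||R|\le Cr^{-\alpha}U$. Integrating
$u''$ from $-\infty$ for $s<0$ and from $+\infty$ for $s>0$, we get
$U\le\int|Q|+\int|s||R|$. So $U\le2\int|Q|$ for large $r$. Finally,
$\int H=-\int R$ and $|H|\le C(r+|s|)^{-1-\alpha}$.
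\end{proof}

\begin{lemma}\label{Lnear}
Let the first field satisfy the convexity condition for $|x|>r_*$. Let $h=0$ for
$|x|\ge r_0$, where $r_0>r_*$, and fix $|q|=r_0$ and $\lambda>0$. There are $C$
and $\ell_0>0$ such that for each $0<\ell\le\ell_0$ the following holds for some
$\eta=\eta(\ell)>0$. Suppose that
\[
|x_1(0)-q|+|q\cdot x_1'(0)|\le\eta,
\]
and that $x_2$ has the same outgoing oriented line as $x_1$. Then, for every unit
vector $e$ with $e\cdot x_1'(0)\ge\lambda$,
\[
\Big|\int H\,ds\Big|\le C\int|e\cdot Q|\,ds+C\ell\int|Q|\,ds .
\]
\end{lemma}

\begin{proof}
Choose $\ell_0$ so that $e\cdot x_1'\ge\lambda/2$ for $|s|\le2\ell_0$. As
$\eta\to0$, $x_1$ approaches the compact family of trajectories tangent to the
sphere at $q$. By \eqref{vir} these lie in $\{|x|>r_0\}$ for $s\ne0$. So for
small $\eta$ we have $|x_1|>r_0$ for $|s|\ge\ell$, and $u=0$ for $s\le-\ell$.
Moreover $\sup|H|\to0$ as $\eta\to0$, so $u\to0$ in $C^1[-\ell,\ell]$.

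At time $\ell$, therefore, $x_2$ is outside the ball and moving outward. From
then on it solves the equation of the first field. As the outgoing lines agree,
$x_2(s)=x_1(s+s_*)$ for $s\ge\ell$ and some $s_*$. The function $|x_1|$ is
strictly increasing on the outgoing branch, with derivative bounded below near
$s=\ell$, so $s_*\to0$ as $\eta\to0$. We may assume $|s_*|\le\ell$. Then
\[
|u(\ell)|+|u'(\ell)|\le C|s_*|\le C'|e\cdot u(\ell)|.
\]
Let $U=\sup_{[-\ell,\ell]}|u|$ and $P=u'-\Omega_2(x_2)u$. By \eqref{diff},
$P'=H+O(U)$ on $[-\ell,\ell]$. Also $P(-\ell)=0$ and
$|P(\ell)|\le C|e\cdot u(\ell)|$. Thus
\[
\Big|\int H\Big|\le C|e\cdot u(\ell)|+C\ell U,\qquad
u'=Q+O(U)\ \text{ on }[-\ell,\ell].
\]
After decreasing $\ell_0$, the second relation gives $U\le2\int|Q|$ and
$|e\cdot u(\ell)|\le\int|e\cdot Q|+C\ell U$. The lemma follows.
\end{proof}

\begin{lemma}\label{Lsymp}
Under the assumptions of Theorem \ref{T1}, $x_1$ and $x_2$ always have the same
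outgoing oriented line.
\end{lemma}

\begin{proof}
Since $\Omega$ is closed, the quantity
$\xi_1'\cdot\xi_2-\xi_2'\cdot\xi_1-\Omega\xi_1\cdot\xi_2$ is constant for any two
solutions $\xi_1,\xi_2$ of the linearized equation. A variation
$(\omega_j,y_j)$ of the asymptotic data at one end produces a solution with
$\xi_j=s\omega_j+y_j+o(1)$ and $\xi_j'=\omega_j+o(1/|s|)$ at that end. As
$\alpha>1$, the constant equals $\omega_1\cdot y_2-\omega_2\cdot y_1$. So the maps
from asymptotic data to Cauchy data are local $C^1$ diffeomorphisms.

Let $S_i$ send the incoming line of a trajectory of the $i$-th field to its
outgoing line. It follows that $S_i$ is a $C^1$ map of
$\{(\omega,y):|\omega|=1,\ y\perp\omega\}$ which preserves $d\omega\wedge dy$. By
Subsection 2.1, $S_1$ is bijective. By assumption,
$S_2S_1^{-1}(\omega,y)=(\omega,y+f(\omega,y))$ with $f\perp\omega$. Evaluate
$d\omega\wedge dy$ on a vector tangent to the fibre $\{\omega=\rm const\}$ and on
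an arbitrary vector. Its invariance shows that $f$ does not depend on $y$. By
Lemma \ref{Lfar}, $f\to0$ as $|y|\to\infty$. Hence $f=0$.
\end{proof}

\section{The X-ray transform along curves of low regularity}

The lemmas of this section are proved in Section 6. We write $\|\cdot\|_{-1/2}$
for the norm of $H^{-1/2}(\R^d)$.

\sub{3.1}{Graphs}
From now on $t$ is a space coordinate, $(t,y)\in\R\times\R^{d-1}$, and a dot
means $d/dt$. A trajectory along which $t$ increases is the graph of a solution of
\begin{equation}\label{G}
\ddot y=G(t,y,\dot y).
\end{equation}
Explicitly, if $(F^t,F^y)=\nabla W+\nu\langle v\rangle^{-1}\Omega\,(1,v)$, then
\begin{equation}\label{Gexp}
G(t,y,v)=\nu^{-2}\langle v\rangle^2(F^y-vF^t).
\end{equation}
This function is smooth in $v$, with coefficients that are $C^1$ in $(t,y)$.

For a general function $G$ on $\R^{2d-1}$ such that $G$ and $\pa_vG$ are $C^1$,
put
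\[
\|G\|=\sum_{k=0,1}\sup\big(|\pa_v^kG|+|\nabla_{t,y,v}\pa_v^kG|
+|v|\,|\nabla_y\pa_v^kG|\big).
\]
In the applications $G$ is first cut off outside a neighbourhood of the values of
$(t,y,\dot y)$ that occur. For $\gamma=(y,v)$, let $y_\gamma$ be the solution of
\eqref{G} with data $\gamma$ at $t=0$, and write $f_\gamma(t)=f(t,y_\gamma(t))$.
The flow multiplies the measure $d\gamma$ by $\exp\int\tr\pa_vG\,dt$.

\begin{lemma}\label{upper}
If $\|G\|\le\Lambda$, and $f$ is continuous with compact support in
$\{|t|\le\Lambda\}$, then
\[
\int\langle v\rangle^{-d}\,\|f_\gamma\|^2_{H^{-1}(\R)}\,d\gamma
\le C(\Lambda)\,\|f\|_{-1/2}^2 .
\]
\end{lemma}

We use this together with two elementary facts. Multiplication by a bounded
Lipschitz function is bounded on $H^{-1}(\R)$. If $u$ is supported in an interval
of bounded length, then $\|u\|_{H^{-1}}$ controls $|\int u|$ and the $L^2$ norm
of $\int_{-\infty}^tu$ on any interval of bounded length.

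A \emph{model field} is a function $G_0(v)=(0,\dots,0,k(v_1,\dots,v_{d-2}))$ with
$k\in C_0^\infty(\R^{d-2})$. Its curves are
$y^0_\gamma(t)=y+tv+\frac12t^2G_0(v)$.

\begin{lemma}\label{compare}
Let $G_0$ be a model field, let $\|G_n-G_0\|\to0$, and let $y^n_\gamma$ be the
curves of $G_n$. Let $f_n$ be continuous vector functions, supported in a fixed
compact set and bounded in $H^{-1/2}$. Let $w(t,\gamma)$ and $w_n(t,\gamma)$ be
continuous matrix functions supported in a fixed compact set. Assume that $w$ is
smooth, and that $w_n\to w$ and $\pa_tw_n\to\pa_tw$ uniformly. Then
\[
\int\Big|\int w_n\,f_n(t,y^n_\gamma(t))\,dt\Big|^2d\gamma
-\int\Big|\int w\,f_n(t,y^0_\gamma(t))\,dt\Big|^2d\gamma\longrightarrow0 .
\]
\end{lemma}

\sub{3.2}{Model curves}
Write $X=(\bar X,X_d)\in\R^{d-1}\times\R$. We need two families of curves
$\Gamma(\sigma)$ in an open set $O$.
\begin{itemize}
\item[(I)] $O=\R^d\setminus\{0\}$, and $\Gamma$ is a unit speed line that misses
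the origin.
\item[(II)] $O=\R^d$, and $\Gamma$ is a parabola with $|\bar\Gamma'|=\nu_0$ and
$\Gamma''=\kappa(\bar\Gamma')e_d$. Here $\nu_0>0$, and $\kappa$ is a smooth
function with $\kappa+\nu_0^2>0$.
\end{itemize}
For $g=(g^0,g^1)$ put $Ig(\Gamma)=\int g(\Gamma,\Gamma')\,d\sigma$.

A \emph{patch} consists of an axis $e=\pm e_j$ and a compact set $K$ of data
$\gamma$ of curves of the family, written as graphs over $t=e\cdot X$. In case
(II) we require $j<d$, and $X_d$ is the last component of $y$. The graphs of a
patch are curves of a model field, which is zero in case (I). Every curve of the
family belongs to the interior of some patch. Fix a radial
$\zeta\in C_0^\infty(\R^d)$ equal to $1$ on the unit ball, and put
$\zeta_L(X)=\zeta(X/L)$.

\begin{lemma}\label{limit}
Let $g_n$ be continuous, bounded in $H^{-1/2}_{\rm loc}(O)$, and weakly
convergent to $g$. Suppose that for every patch
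\begin{equation}\label{hyp}
\lim_{L\to\infty}\limsup_{n\to\infty}\|I(\zeta_Lg_n)\|_{L^2(K)}=0 .
\end{equation}
Then $I(\zeta_Lg)\to0$ in $L^2(K)$ for every patch. If moreover $g=0$, then
$\|\varphi g_n\|_{-1/2}\to0$ for all $\varphi\in C_0^\infty(O)$.
\end{lemma}

\sub{3.3}{Rescaling}
Let $r>0$, $0<\delta\le1$, and let $P$ be an orthogonal projection of rank one.
Put
\[
D=r\delta(1-P)+r\delta^2P,\qquad \A X=q+DX,\qquad
h^{\A}=\big(Dh^0,\ (r\delta)^{-1}Dh^1D\big)\circ\A .
\]
If $x_1(r\delta\sigma)=\A X(\sigma)$, then $h^\A(X,dX/d\sigma)=DH$.

In Sections 4 and 5 we choose such maps $\A_n$ and numbers $m_n>0$, and put
$g_n=h^{\A_n}/m_n$. Given a patch and $\gamma\in K$, let $X(\sigma)$ be the
rescaled trajectory of the first field whose graph has data $\gamma$, with
$\sigma=0$ at $t=0$. Put
\[
I_ng(\gamma)=\int g\Big(X,\frac{dX}{d\sigma}\Big)d\sigma
=\int\Big(g^0\frac{d\sigma}{dt}+g^1(1,\dot y)\Big)dt .
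\]
Let $J_n(\gamma)$ be the integral in $\sigma$ of the modulus of the primitive of
$g_n(X,dX/d\sigma)$, the primitive being taken from $-\infty$ for $\sigma<0$ and
from $+\infty$ for $\sigma>0$. Thus
$J_n=(r_n\delta_n)^{-2}m_n^{-1}\int|D_nQ|\,ds$, and
\begin{equation}\label{scal}
|I_ng_n|\le\frac1{m_n}\Big|\int H\,ds\Big|,\qquad
\int|Q|\,ds\le r_nm_nJ_n,\qquad
\int|e\cdot Q|\,ds\le r_n\delta_nm_nJ_n .
\end{equation}
In the last inequality $e$ is a unit vector with $P_ne=0$.

We shall check that $g_n$ is bounded in $H^{-1/2}_{\rm loc}(O)$, and that the
following hold for every patch.
\begin{itemize}
\item[(a)] The rescaled equation $G_n$ converges to the model field on compact
subsets of $O\times\R^{d-1}$, with the derivatives that enter $\|\cdot\|$. On
bounded $t$-intervals, $d\sigma/dt$ converges in $C^1$ to its model value,
uniformly in $\gamma$.
\item[(b)] $\lim_{L\to\infty}\limsup_{n\to\infty}
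\|I_n((1-\zeta_L)g_n)\|_{L^2(K)}=0$.
\item[(c)] $\|I_ng_n\|_{L^2(K)}\to0$.
\end{itemize}
\emph{These properties imply \eqref{hyp}.} By (b) and (c), \eqref{hyp} holds with
$I_n$ in place of $I$. To return to $I$, fix $L$ and apply Lemma \ref{compare} to
$f_n=\zeta_Lg_n$, cut off near the origin in case (I). Include in the weights a
cutoff in $t$, and a cutoff in $\gamma$ that equals $1$ on $K$ and is supported
in a larger patch. By (a) we can replace $G_n$ by $G_0+\vartheta(G_n-G_0)$, with a
suitable fixed cutoff $\vartheta$, so that $\|G_n-G_0\|\to0$.

\section{Decay of the difference of the fields}

\begin{proposition}\label{decay}
If $a_{E,1}=a_{E,2}$ for large $|x_-|$, then $h(x)=O(|x|^{-N})$ for every $N$.
\end{proposition}

\begin{proof}
Fix $\varphi_0\in C_0^\infty(\R^d\setminus\{0\})$ equal to $1$ for
$\frac12\le|X|\le2$, and put
\[
M_j=\|\varphi_0\,2^jh(2^j\cdot)\|_{-1/2},\qquad j\ge0 .
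\]
By \eqref{sr}, $M_j=O(2^{-\alpha j})$, and the functions $2^jh(2^j\cdot)$ are
uniformly Lipschitz on $\supp\varphi_0$. Suppose one of them has modulus
$\lambda$ at a point with $\frac34\le|X|\le\frac32$. Testing against a bump
function of radius $\lambda/C$ gives
$\lambda^{d+1}\le CM_j\lambda^{(d-1)/2}$. So it suffices to show that
\[
\mu:=\sup\{N:\ M_j=O(2^{-Nj})\}
\]
is infinite. Assume that $\mu<\infty$. We have $\mu\ge\alpha$.

\smallskip\noindent\emph{Step 1: choice of scales.} Since $2\alpha>2$, we can
choose $1<\mu_-<\mu<\mu_+$ such that
\begin{equation}\label{alt}
\mu_+<2\alpha\qquad\text{or}\qquad\mu_->2 .
\end{equation}
We select scales in the manner of P\'olya peaks. Let $j_n$ maximize
$M_j\min(2^{\mu_+j},2^{\mu_-j+n})$. The maximum exists because $\mu_-<\mu$. It
tends to infinity with $n$ because $\mu_+>\mu$. Hence $r_n=2^{j_n}\to\infty$, and
$m_n=M_{j_n}\ge r_n^{-\mu_+}$ for large $n$. By maximality,
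$M_{j_n+k}\le2^{-\mu_-k}m_n$ for $k\ge0$, and $M_{j_n+k}\le2^{-\mu_+k}m_n$ for
$-j_n\le k<0$.

Take $\delta_n=1$ and $\A_nX=r_nX$, so that $g_n=r_nh(r_n\cdot)/m_n$. Then
$\|\varphi_0g_n\|_{-1/2}=1$, and $g_n$ is bounded in
$H^{-1/2}_{\rm loc}(\R^d\setminus\{0\})$. For each
$\phi\in C_0^\infty(\R^d\setminus\{0\})$ and large $n$,
\begin{equation}\label{growthI}
\|\phi\,g_n(T\cdot)\|_{-1/2}\le C_\phi T^{-1-\mu_-},\qquad T\ge1 .
\end{equation}
Passing to a subsequence, we may assume that $g_n$ converges weakly to some $g$,
which also satisfies \eqref{growthI}.

\smallskip\noindent\emph{Step 2: integrals along the trajectories.} Fix a patch
of family (I). Its trajectories are $r_n$-distant, so they are graphs with
bounded slope. By \eqref{Gexp}, for bounded $v$, for $X$ away from $0$ and for
$k\le2$,
\begin{equation}\label{GI}
|\pa_v^kG_n|+|X|\,|\nabla_X\pa_v^kG_n|\le Cr_n^{-\alpha}|X|^{-1-\alpha}.
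\end{equation}
This gives (a). It also shows that the flow changes $d\gamma$ by a bounded
factor. As $\alpha>1$, it shows that $y-t\dot y$ is bounded.

Use a smooth partition of unity in $t$ to split the integrand of $I_ng_n$ into a
piece supported in $|t|\le1$ and pieces supported in $T/2\le\pm t\le2T$, where
$T=1,2,4,\dots$. By Lemma \ref{upper}, the first piece contributes a bounded
amount to $J_n$ in $L^2(K)$. For a piece with $T/2\le t\le2T$ we make the
projective change of variables
\[
\tau=T/t,\qquad\eta=\tau y .
\]
Then $d\eta/d\tau=y-t\dot y$ is bounded, $|\eta|\le CT$, and the curves solve
$d^2\eta/d\tau^2=\tilde G(\tau,\eta,d\eta/d\tau)$ with
\[
\tilde G(\tau,\eta,v)=T^2\tau^{-3}
G_n\big(T/\tau,\ \eta/\tau,\ (\eta-\tau v)/T\big).
\]
By \eqref{GI}, $\|\tilde G\|\le CT^{1-\alpha}\le C$ on the relevant region. At
$\tau=1$, the measure on the data $(\eta,d\eta/d\tau)$ is comparable to
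$T^{d-1}d\gamma$.

Along the piece, $g_n$ equals $f(\tau,\eta)=f_0(\tau,\eta/T)$, where
\[
f_0(\tau,\eta)=\big(\phi\,g_n(T\cdot)\big)(1/\tau,\eta/\tau)
\]
and $\phi$ is a fixed cutoff supported in $\frac14<t<4$. Plancherel's theorem
gives $\|f\|_{-1/2}^2\le CT^d\|f_0\|_{-1/2}^2$. So Lemma \ref{upper} and
\eqref{growthI} yield
\[
\int_K\|f_\gamma\|^2_{H^{-1}(d\tau)}\,d\gamma
\le CT\|f_0\|_{-1/2}^2\le CT^{-1-2\mu_-}.
\]
The weights $d\sigma/dt$ and $\dot y$ are uniformly Lipschitz in $\tau$, and
$|dt|=T\tau^{-2}|d\tau|$. Hence, in $L^2(K)$, the piece contributes at most
$CT^{1/2-\mu_-}$ to $I_ng_n$ and at most $CT^{3/2-\mu_-}$ to $J_n$. The pieces
with $t<0$ are treated in the same way.

The function $(1-\zeta_L)g_n$ obeys \eqref{growthI} uniformly in $L$, and its
pieces with $T\le L/C$ vanish. This proves (b).

By Lemma \ref{Lfar} and \eqref{scal},
\[
|I_ng_n|\le Cr_n^{-2\alpha}/m_n\le Cr_n^{\mu_+-2\alpha}
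\qquad\text{and}\qquad|I_ng_n|\le Cr_n^{-\alpha}J_n .
\]
If $\mu_+<2\alpha$, the first bound gives (c). If $\mu_->2$, then $J_n$ is
bounded in $L^2(K)$, and the second bound gives (c). By \eqref{alt}, Lemma
\ref{limit} applies.

\smallskip\noindent\emph{Step 3: the limit is zero.} For
$\Phi\in C_0^\infty((0,\infty)\times SO(d))$ put
\[
g^\sharp(X,\theta)=\int\Phi(\lambda,\mathcal R)\,
\mathcal R^{-1}g(\lambda\mathcal RX,\mathcal R\theta)\,d\lambda\,d\mathcal R .
\]
Rotations and dilations act transitively on $\R^d\setminus\{0\}$. So $g^\sharp$
is smooth there, and it is $O(|X|^{-1-\mu_-})$ at infinity by \eqref{growthI}.
They also preserve family (I), so $I(\zeta_Lg^\sharp)\to0$ on every patch. Thus
$Ig^\sharp=0$. Reversing the orientation of the lines, we see that
$g^{\sharp0}$ and $g^{\sharp1}\theta$ separately integrate to zero along every
line that misses the origin, $\theta$ being its direction.

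Let $\Pi$ be an affine $2$-plane with $0\notin\Pi$, and let $\theta_1,\theta_2$ be
an orthonormal basis of its direction. The functions $g^{\sharp0}$ and
$\theta_2\cdot g^{\sharp1}\theta_1$ are integrable on $\Pi$ because $\mu_->1$.
The second one does not change when the basis is rotated. So both have zero
integrals along all lines of $\Pi$, and they vanish on $\Pi$ by the Fourier slice
theorem. Since $d\ge3$, the planes that miss the origin are dense among the
planes through any $X\ne0$. Hence $g^\sharp=0$, and so $g=0$.

Lemma \ref{limit} now gives $\|\varphi_0g_n\|_{-1/2}\to0$. This contradiction
proves Proposition \ref{decay}.
\end{proof}

\section{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

The assumption of Theorem \ref{T2}(ii) implies that of (i), so Proposition
\ref{decay} holds in both cases. Let $r_0=\sup\{|x|:h(x)\ne0\}$, with $r_0=0$ if
$h\equiv0$. We shall exclude two cases:
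\begin{itemize}
\item the \emph{far case} $r_0=\infty$, under the assumption of (i);
\item the \emph{near case} $r_*<r_0<\infty$, under the assumption of (ii).
\end{itemize}

\sub{5.1}{Choice of the points}
Fix a radial $\varphi\in C_0^\infty(\{|X|<\frac12\})$ equal to $1$ for
$|X|\le\frac14$. Let $\delta=\delta_n=n^{-1/2}$. For $q\ne0$, let $P_q$ be the
projection onto $\R q$, and let $D_q$, $\A_q$ be the maps of Subsection 3.3 with
$r=|q|$ and $P=P_q$. Put
\[
m_n(q)=\|\varphi\,h^{\A_q}\|_{-1/2}.
\]
Then $m_n(q)\le C$ for all $n$ and $q$. By Proposition \ref{decay},
$\sup_q|q|^nm_n(q)$ is finite. Choose $q_n$ at which $|q|^nm_n(q)$ is at least
half of this supremum, and set
\[
r_n=|q_n|,\qquad m_n=m_n(q_n),\qquad\A_n=\A_{q_n},\qquad g_n=h^{\A_n}/m_n .
\]
If $h(q)\ne0$, then $m_n(q)\ge n^{-3/2}/C_q$ for large $n$, by continuity of $h$.
Hence $\liminf r_n\ge r_0$. Also $m_n(q)=0$ if $|q|(1-\frac1{2n})\ge r_0$. So
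$r_n\to r_0$.

We use orthonormal frames in which $q_n=r_ne_d$. Passing to a subsequence, we may
assume that the frames converge. In the near case $q_n$ then converges to a point
$q_\infty$. Note that
\begin{equation}\label{rad}
|\A_nX|^2/r_n^2=1+\big(2X_d+|\bar X|^2\big)/n+X_d^2/n^2 .
\end{equation}

We have $\|\varphi g_n\|_{-1/2}=1$. We claim that there is $N=N(d)$ with the
following property. If $\phi\in C_0^\infty$ is supported where $|X|\le R$ and
$|\A_nX|\ge r_n/2$, and $R\ge1$, then
\begin{equation}\label{growthII}
\|\phi g_n\|_{-1/2}\le CR^N\|\phi\|_{C^1}
\sup_{X\in\supp\phi}\big(r_n/|\A_nX|\big)^n .
\end{equation}
Indeed, let $X\in\supp\phi$ and $z=\A_nX$. Then
$\|P_z-P_{q_n}\|\le\delta R$ and $\frac12\le|z|/r_n\le1+R$. So
$D_{q_n}^{-1}D_z$ and its inverse have norms at most $CR^2$. The ball of radius
$(C'R^2)^{-1}$ about $X$ is therefore mapped by $\A_z^{-1}\A_n$ into the set where
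$\varphi=1$. On this ball, $h^{\A_n}$ is obtained from $h^{\A_z}$ by an affine
change of variables and a constant linear map. These maps and their inverses have
norms polynomial in $R$. Moreover $m_n(z)\le2(r_n/|z|)^nm_n$. Summing over a
partition of unity with polynomially many such balls gives \eqref{growthII}.

By \eqref{rad} and \eqref{growthII}, $g_n$ is bounded in
$H^{-1/2}_{\rm loc}(\R^d)$. We may assume that it converges weakly to some $g$.

\sub{5.2}{Integrals along the trajectories}
We use family (II). In the far case take $\nu_0=1$ and $\kappa=0$. In the near
case take
\[
\nu_0=\nu_1(q_\infty),\qquad
\kappa(\theta)=q_\infty\cdot\big(\nabla W_1(q_\infty)
+\Omega_1(q_\infty)(\theta,0)\big).
\]
The convexity condition gives $\kappa+\nu_0^2>0$.

Fix a patch. Its trajectories satisfy $|x_1(0)-q_n|=O(r_n\delta)$,
$|x_1(0)|^2=r_n^2(1+O(\delta^2))$ and $x_1(0)\cdot x_1'(0)=O(r_n\delta)$. So
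\eqref{vir} gives
\begin{equation}\label{par}
|x_1(s)|^2\ge r_n^2(1-C/n)+c_0s^2/4 .
\end{equation}
In the far case the trajectories are $r_n$-distant, hence graphs with bounded
slope in the original coordinates. In the near case they stay in $\{|x|>r_*\}$.
They are graphs with bounded slope on a fixed interval $|s|\le s_0$, and $H=0$
for $|s|\ge s_0/2$ when $n$ is large. In that case we consider only $|s|\le s_0$.

Split a vector of $\R^{d-1}$ as $v=(\bar v,v_\star)$, where $v_\star$ is the last
component. If $G=(\bar G,G_\star)$ is the function \eqref{Gexp} of the first
field, the rescaled graphs solve \eqref{G} with
\[
G_n(X,v)=\big(r_n\delta\,\bar G,\ r_nG_\star\big)
\big(\A_nX,\ (\bar v,\delta v_\star)\big).
\]
On the relevant region we have $|v|\le C/\delta$, and
$r_n|\pa_v^kG|+r_n^2|\nabla_x\pa_v^kG|\le C$ for $k\le2$. In the far case the
last constant is $O(r_n^{-\alpha})$. Each derivative of $G_n$ in $X$ or $v_\star$
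brings a factor $\delta$. It follows that $\|G_n\|\le C$, the cutoff being made in
the original variables. Also
$d\sigma/dt=\langle(\bar v,\delta v_\star)\rangle/\nu_1$, and (a) follows. The
integral $\int\tr\pa_vG_n\,dt$ equals the corresponding integral before
rescaling. So the flow changes $d\gamma$ by a bounded factor.

Split the integrand of $I_ng_n$ into pieces supported in $|t-k|\le1$, where
$k\in\mathbb Z$. Since $\|G_n\|\le C$ and $|\sigma|$ is comparable to $|t|$,
\eqref{par} shows that on the $k$-th piece
\[
|\dot y|\le C\langle k\rangle,\qquad|X|\le C\langle k\rangle^2,\qquad
|\A_nX|^2/r_n^2\ge1+(c_1k^2-C)/n
\]
for some $c_1>0$. By \eqref{rad}, there is a cutoff $\phi_k$ equal to $1$ on
these pieces, with $C^1$ norm polynomial in $k$, on whose support the last two
inequalities hold with a larger $C$. By \eqref{growthII}, for every $j$ and all
$n\ge n_j$,
\[
\|\phi_kg_n\|_{-1/2}\le C\langle k\rangle^{N'}
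\big(1+(c_1k^2-C)/n\big)^{-n/2}\le C_j\langle k\rangle^{-j}.
\]
Apply Lemma \ref{upper} with initial time $k$. The factor
$\langle v\rangle^{-d}$, the weights $d\sigma/dt$ and $\dot y$, and the passage to
$J_n$ each cost at most a fixed power of $\langle k\rangle$. Taking $j$ large, we
find that the $k$-th piece contributes $O(\langle k\rangle^{-2})$ to $I_ng_n$ and
to $J_n$ in $L^2(K)$. Hence $\|J_n\|_{L^2(K)}\le C$. The same bounds hold for
$(1-\zeta_L)g_n$, whose pieces with $\langle k\rangle^2\le L/C$ vanish. This
proves (b).

In the far case, Lemma \ref{Lfar} and \eqref{scal} give
$|I_ng_n|\le Cr_n^{-\alpha}J_n$. In the near case, apply Lemma \ref{Lnear} with
$q=q_\infty$ and with $e$ the axis of the patch. With \eqref{scal} it gives
$|I_ng_n|\le C(\delta_n+\ell)J_n$ for each small $\ell$ and all large $n$. So (c)
holds in both cases, and Lemma \ref{limit} applies.

\sub{5.3}{The limit is zero}
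Put $Z=X_d+\frac12|\bar X|^2$. By \eqref{rad}, $(r_n/|\A_nX|)^n\to e^{-Z}$
locally uniformly. So $g$ satisfies \eqref{growthII} with
$\sup_{\supp\phi}e^{-Z}$ as the last factor. Applying this on balls of radius
$1/R$, we see that $e^Zg$ is a tempered distribution.

We now use $(\bar X,Z)$ as coordinates. The curves of family (II) become the
translates of
\[
\Gamma_\theta(\sigma)=\big(\sigma\theta,\ \tfrac12\kappa_*\sigma^2\big),\qquad
|\theta|=\nu_0,\quad\kappa_*=\kappa(\theta)+\nu_0^2>0 .
\]
Along them $X_d'=Z'-\bar X\cdot\theta$. Therefore
$e^Zg(X,X')=f^0+f^1\Gamma_\theta'$, where
\[
f^0=e^Zg^0,\qquad f^1_{id}=e^Zg^1_{id},\qquad
f^1_{ij}=e^Z\big(g^1_{ij}-X_jg^1_{id}\big)\quad(j<d).
\]
These distributions are tempered, and $\zeta_Lf\to f$ in $\mathcal S'$. The
conclusion $I(\zeta_Lg)\to0$ of Lemma \ref{limit} gives
\[
\int e^{-\kappa_*\sigma^2/2}\,\big(f^0+f^1\Gamma'_\theta(\sigma)\big)
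\big(\cdot+\Gamma_\theta(\sigma)\big)\,d\sigma=0 .
\]
This holds in $\mathcal S'(\R^d)$ for every $\theta$, because the left side is
continuous in $\theta$. Take the Fourier transform. The Gaussian integral
\[
\int\exp\big(i\sigma\theta\cdot\bar\xi
-\tfrac12(1-i\xi_d)\kappa_*\sigma^2\big)\,d\sigma
\]
is smooth in $\xi$ and never zero. Inserting the factor $\kappa_*\sigma$
multiplies it by $i\theta\cdot\bar\xi/(1-i\xi_d)$. Hence, for each row $l$,
\[
\hat f^0_l+\sum_{j<d}\theta_j\Big(\hat f^1_{lj}
+\frac{i\xi_j}{1-i\xi_d}\,\hat f^1_{ld}\Big)=0,\qquad|\theta|=\nu_0 .
\]
It follows that $f^0=0$ and that every bracket vanishes. Since $f^1_{dd}=0$, the
row $l=d$ gives $g^1_{dj}=0$ for all $j$. By antisymmetry $f^1_{ld}=0$ for all
$l$, and then $f^1=0$. Thus $g=0$.

Lemma \ref{limit} now gives $\|\varphi g_n\|_{-1/2}\to0$, whereas this norm
equals $1$. Both the far case and the near case are impossible.

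\sub{5.4}{End of the proofs}
We have shown that $h=0$ outside a ball under (i), and for $|x|\ge r_*$ under
(ii). On that set $B_1=B_2$. Also $W_1=W_2$ there, since both tend to zero at
infinity. In the nonrelativistic case this means $V_1=V_2$. In the relativistic
case it means $(E-V_1)^2=(E-V_2)^2$. We have $E-V_1>0$ on the set, after
enlarging the ball in case (i). The set is connected and both potentials tend to
zero, so again $V_1=V_2$. Theorem \ref{T2} is proved.

Under the assumptions of Theorem \ref{T1}, $a_{E,1}$ is defined everywhere by
Subsection 2.1. By Lemma \ref{Lsymp}, Theorem \ref{T2}(ii) applies with $r_*=0$.
This proves Theorem \ref{T1}. Apart from the previous paragraph we have worked
only with \eqref{N}, so Theorem \ref{T3} is proved as well. \qed

\section{Proofs of Lemmas \ref{upper}, \ref{compare} and \ref{limit}}

\sub{6.1}{A change of variables}
Fix $L\ge2$. For a function $k(t_1,t_2)$ on $[-L,L]^2$ put
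\[
[k]=\|k\|_\infty+\|\pa_1k\|_\infty+\|\pa_2k\|_\infty+\|\pa_1\pa_2k\|_\infty .
\]
This norm is submultiplicative up to a constant. If $u_1,u_2$ are supported in
$[-L+1,L-1]$, then
\begin{equation}\label{bil}
\Big|\iint k\,u_1(t_1)u_2(t_2)\Big|
+\Big|\iint e^{-|t_1-t_2|}k\,u_1(t_1)u_2(t_2)\Big|
\le C[k]\,\|u_1\|_{H^{-1}}\|u_2\|_{H^{-1}} .
\end{equation}
To see this, insert cutoffs and integrate by parts once in each variable. The
mixed derivative of either kernel is a bounded function plus a bounded multiple of
the Dirac mass on the diagonal, and so it defines a bounded operator on $L^2$.

\begin{lemma}\label{two}
Let $G_0$ be a model field, and let $\ep=\|G-G_0\|$ be small enough in terms of
$G_0$ and $L$. For $|t_1|,|t_2|\le L$ there is a $C^1$ diffeomorphism
$\Theta=\Theta_{t_1,t_2}$ of $\R^{2d-2}$ such that $y^0_{\Theta\gamma}$ and
$y_\gamma$ agree at $t_1$ and at $t_2$. With
$\mathcal J_\gamma(t_1,t_2)=\det D\Theta(\gamma)$, we have
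\[
[\Theta\gamma-\gamma]+[\mathcal J_\gamma-1]\le C\ep\qquad\text{for all }\gamma .
\]
\end{lemma}

\begin{proof}
Define
\[
\Pi(\gamma)=\Big(y_\gamma(t_1),\ \int_0^1\dot y_\gamma\big(t_1+\lambda(t_2-t_1)\big)
\,d\lambda\Big).
\]
For $t_1\ne t_2$, the second component is the slope of the chord. Let $\Pi^0$ be
the same map for $G_0$. Its Jacobian is $1$, and its inverse is
\[
(y,\hat v)\mapsto\big(y-t_1v-\tfrac12t_1^2G_0(\hat v),\ v\big),\qquad
v=\hat v-\tfrac12(t_1+t_2)G_0(\hat v).
\]
Put $\Theta=(\Pi^0)^{-1}\Pi$.

The first $d-2$ components of $\ddot y_\gamma$ are $O(\ep)$, and $G_0$ depends
only on the corresponding components of $v$. Differentiating \eqref{G} once, we
get $\|y_\gamma-y_\gamma^0\|_{C^3[-L,L]}\le C\ep$. Hence
$[\Theta\gamma-\gamma]\le C\ep$.

The linearized equation is $\ddot Y=A_1Y+A_2\dot Y$. For the same reasons,
\[
\|A_1\|_{C^0}+\|A_2-A_2^0\|_{C^1}\le C\ep ,
\]
where $A_2^0=\pa_vG_0(v)$ is constant in $t$ and $(A_2^0)^2=0$. So the
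fundamental matrix $\Phi(t)$ differs from that of the model by $O(\ep)$ in $C^1$.
In particular $D\Theta=1+O(\ep)$ uniformly, and $\Theta$ is a diffeomorphism.

Let $Y(t;t_1)$ be the matrix solution with $Y=0$ and $\dot Y=1$ at $t=t_1$. Then
\[
\mathcal J_\gamma=\det\Phi(t_1)\,\det\Xi,\qquad\Xi=Y(t_2;t_1)/(t_2-t_1).
\]
For the model, $\Xi^0=1+\frac12(t_2-t_1)A_2^0$, and both determinants equal $1$.
It remains to prove that $[\Xi-\Xi^0]\le C\ep$.

The pair $(Y,\dot Y)$ is a block column of $\Phi(t)\Phi(t_1)^{-1}$. So it differs
from the model pair $(Y^0,\dot Y^0)$ by $O(\ep)$ in $C^1$ as a function of
$(t,t_1)$. Since
\[
\Xi=\int_0^1\dot Y\big(t_1+\lambda(t_2-t_1);t_1\big)\,d\lambda,
\]
we get $\Xi-\Xi^0=O(\ep)$ in $C^1$. We also get
\[
\pa_2(\Xi-\Xi^0)=\int_0^1\lambda\,(N_1+N_2)\big(t_1+\lambda(t_2-t_1);t_1\big)
\,d\lambda,
\]
with $N_1=A_1Y$ and $N_2=A_2\dot Y-A_2^0\dot Y^0$. The function $N_2$ is $O(\ep)$
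in $C^1$, and so is its contribution. The contribution of $N_1$ equals
\[
(t_2-t_1)^{-2}\int_{t_1}^{t_2}(t-t_1)\,N_1(t;t_1)\,dt .
\]
Here $|N_1|\le C\ep|t-t_1|$ and $|\pa_{t_1}N_1|\le C\ep$. So this expression is
continuous, and its $t_1$-derivative is $O(\ep)$ off the diagonal. No derivative
of $A_1$ is needed. Lemma \ref{two} is proved.
\end{proof}

\sub{6.2}{Proof of Lemma \ref{upper}}
Suppose first that $\ep=\|G\|$ is small and that $f$ is supported in $|t|\le1$.
We may take $f$ real. Let $\chi(v)=\langle v\rangle^{-d}$. Denote by $\mathcal E$
the integral to be estimated, which is finite, and by $\mathcal E_0$ the same
integral for $G=0$. By Plancherel's theorem,
\[
\mathcal E_0=C\iint\frac{\chi(v)\,|\hat f(\xi_0,\xi)|^2}{1+(\xi_0+v\cdot\xi)^2}
\,dv\,d\xi_0\,d\xi
=C'\int\frac{(1+|\xi|)\,|\hat f(\xi_0,\xi)|^2}{(1+|\xi|)^2+\xi_0^2}\,d\xi_0\,d\xi
\le C''\|f\|^2_{-1/2}.
\]
For the second equality, integrate first over the components of $v$ orthogonal to
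$\xi$. What remains is a convolution of two Poisson kernels.

Next use the formula
$\|u\|^2_{H^{-1}}=\frac12\iint e^{-|t_1-t_2|}u(t_1)u(t_2)$ in $\mathcal E_0$. For
fixed $t_1,t_2$, substitute $\Theta\gamma$ for $\gamma$, using Lemma \ref{two}
with $G_0=0$. If $\hat v$ denotes the second component of $\Theta\gamma$, this
gives
\[
\mathcal E_0=\frac12\int\chi(v)\iint e^{-|t_1-t_2|}\,k_\gamma\,
f_\gamma(t_1)f_\gamma(t_2)\,dt_1\,dt_2\,d\gamma,\qquad
k_\gamma=\frac{\chi(\hat v)}{\chi(v)}\,\mathcal J_\gamma .
\]
The derivatives of $\chi$ are $O(\chi)$, so $[k_\gamma-1]\le C\ep$. By
\eqref{bil}, $|\mathcal E_0-\mathcal E|\le C\ep\mathcal E$. Hence
$\mathcal E\le2\mathcal E_0$ for small $\ep$.

In the general case, cut $f$ into pieces supported in $t$-intervals of small
length $\ell$. Translate each interval to the origin and dilate $(t,y)$ by
$1/\ell$. The new equation has norm at most $\ell\Lambda$, so the first part
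applies. Changing the initial time alters $\langle v\rangle$ and $d\gamma$ only by
bounded factors. \qed

\sub{6.3}{Proof of Lemma \ref{compare}}
Expand the square in the second integral. For fixed $t_1,t_2$, substitute
$\Theta\gamma$ for $\gamma$, where $\Theta$ is given by Lemma \ref{two} for $G_n$.
Both integrals then have the form
\[
\iiint\big(k_\gamma(t_1,t_2)\,f_n(t_1,y^n_\gamma(t_1))\big)\cdot
f_n(t_2,y^n_\gamma(t_2))\,dt_1\,dt_2\,d\gamma .
\]
The two kernels are $w_n(t_2,\gamma)^{T}w_n(t_1,\gamma)$ and
$\mathcal J_\gamma\,w(t_2,\Theta\gamma)^{T}w(t_1,\Theta\gamma)$. They vanish for
$\gamma$ outside a fixed compact set. By Lemma \ref{two} and the assumptions on
$w_n$, their difference tends to zero in $[\,\cdot\,]$, uniformly in $\gamma$. The
result follows from \eqref{bil} and Lemma \ref{upper}. \qed

\sub{6.4}{Proof of Lemma \ref{limit}}
By Lemma \ref{upper}, the map $g\mapsto I(\zeta_Lg)$ extends continuously from
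$H^{-1/2}_{\rm loc}(O)$ to $L^2(K)$. So the first assertion follows from weak
lower semicontinuity of the norm.

For the second assertion we use two standard facts.
\begin{itemize}
\item If $k$ is a smooth compactly supported matrix function, the form
\[
\int\big(k(t_1,t_2,y,v)\,g(t_1,y)\big)\cdot g\big(t_2,y+(t_2-t_1)v\big)
\,dt_1\,dt_2\,dy\,dv
\]
is that of a classical pseudodifferential operator of order $-1$. Its principal
symbol is $2\pi\int k(t,t,y,v)\,\delta_0(\xi\cdot(1,v))\,dv$, where $\delta_0$ is
the Dirac mass (see [FSU]).
\item If a matrix pseudodifferential operator $\mathcal N$ of order $-1$ has a
compactly supported kernel and a nonnegative Hermitian principal symbol, then
$\operatorname{Re}(\mathcal Ng,g)\ge-C\|g\|^2_{H^{-1}}$. This is the sharp
G\aa rding inequality for systems [LN].
\end{itemize}

For $X\in\supp\varphi$ let $\Sigma_X$ be the set of velocities
\[
\{|\theta|=1,\ |\theta\cdot X|<|X|/2\}\ \text{ in case (I)},\qquad
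\{|\bar\theta|=\nu_0,\ |\theta_d|<\nu_0\}\ \text{ in case (II)}.
\]
Choose finitely many patches and smooth cutoffs $\chi_i(\gamma)$ supported in
them, such that each model curve through a point $X\in\supp\varphi$ with velocity
in $\Sigma_X$ has $\chi_i=1$ for some $i$. The change of variables $\Pi^0$ of
Lemma \ref{two} and the first fact show that
\[
\sum_i\|\chi_iI(\zeta_Lg)\|_{L^2}^2=(\mathcal N_Lg,g).
\]
Here $\mathcal N_L$ has order $-1$, and its kernel is compactly supported in
$O\times O$. Its principal symbol at $(X,\xi)$ is the nonnegative form
\[
(g^0,g^1)\mapsto2\pi\,\zeta_L(X)^2\sum_i\int\chi_i^2\,|g^0+g^1\theta|^2
\Big(\frac{d\sigma}{dt}\Big)^2\delta_0(\xi\cdot(1,v))\,dv ,
\]
where $\theta$ is the velocity of the model curve through $X$ with slope $v$.

This form is definite for $X\in\supp\varphi$ and large $L$. The cone generated by
$\Sigma_X$ is open and symmetric, and it contains a hyperplane with the origin
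removed. Since $d\ge3$, it meets $\xi^\perp$ in a nonempty relatively open set. If
$g^0+g^1\theta=0$ for all $\theta\in\Sigma_X\cap\xi^\perp$, then replacing
$\theta$ by $-\theta$ gives $g^0=0$, and $g^1$ vanishes on $\xi^\perp$. An
antisymmetric matrix of rank at most one is zero, so $g^1=0$.

The symbol is therefore at least $c_2\varphi(X)^2|\xi|^{-1}$, with $c_2>0$
independent of $L$ once $\zeta_L=1$ on $\supp\varphi$. Apply the second fact to
$\mathcal N_L-c_2\,\varphi(1-\Delta)^{-1/2}\varphi$. For some
$\psi_L\in C_0^\infty(O)$ we obtain
\[
c_2\|\varphi g_n\|^2_{-1/2}\le\sum_i\|\chi_iI(\zeta_Lg_n)\|_{L^2}^2
+C_L\|\psi_Lg_n\|^2_{H^{-1}} .
\]
If $g_n\to0$ weakly, the last term tends to zero by Rellich's theorem. Let
$n\to\infty$, then $L\to\infty$, and use \eqref{hyp}. \qed

\end{document}
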